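\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\I}{\mathsf{I}}

\title{A Short Proof of the Noisy Query Lower Bound\\ for High-Influence Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the noisy query model, an algorithm reads input bits adaptively, and each answer is wrong independently with a fixed probability $p\in(0,1/2)$. Gu, Li and Xu [COLT 2025] proved that a Boolean function of total influence $\I(f)=\Omega(n)$ requires $\Omega(n\log n)$ such queries. They later extended the bound to $\Omega(\I(f)\log \I(f))$ for all $f$ [arXiv 2026]. Both proofs reduce to an auxiliary three-phase problem and follow the posterior distribution of the input through its phases.

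We prove both bounds from first principles in about a page, with explicit constants. The likelihood ratios for flipping two different input bits are uncorrelated, even when the algorithm is adaptive. One use of the Cauchy--Schwarz inequality and an average over inputs then finish the proof.

The same lemma gives the $\Omega(n^2\log n)$ lower bound for Graph Connectivity. It also gives the lower bounds, with optimal leading constant, for Counting and for $k$-Threshold with $k=o(n)$.
\end{abstract}

\section{Introduction}

Repetition is the simplest protection against unreliable data, and it is natural to ask when nothing cheaper works. The noisy query model of Feige, Raghavan, Peleg and Upfal \cite{FRPU94} makes this question precise. An algorithm wants to compute $f(x)$ for an unknown $x\in\{0,1\}^n$. It may ask for any bit any number of times, and each answer is wrong with probability $p\in(0,1/2)$, independently of everything else. Reading each bit $O(\log n)$ times recovers $x$ with high probability, so $O(n\log n)$ queries always suffice.

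The logarithmic factor can be avoided for $\mathrm{OR}$, but not for Parity or Majority \cite{FRPU94}. It is also needed for random functions \cite{RS91,EP98}. Gu, Li and Xu \cite{GLX25} explained these lower bounds by a single theorem, which says that linear total influence forces $\Omega(n\log n)$ queries. The purpose of this paper is to give a short proof of that theorem. Throughout, we write
\[
  \lambda=\frac{1-p}{p}>1
  \qquad\text{and}\qquad
  D=(1-2p)\log\lambda .
\]

\subsection{High-influence functions}

Let $x^i$ be the string $x$ with bit $i$ flipped. Coordinate $i$ is \emph{sensitive} at $x$ if $f(x^i)\ne f(x)$. The \emph{total influence} $\I(f)$ is the expected number of sensitive coordinates at a uniformly random $x$.

\begin{restatable}[High-influence functions]{theorem}{Influence}\label{thm:influence}
Let $f:\{0,1\}^n\to\{0,1\}$ be non-constant. If a noisy query algorithm computes $f$ with error probability at most $1/3$, then its expected number of queries on a uniformly random input is at least
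\[
  \max\left\{\frac13,\ \frac{\I(f)}{24}\,\log_\lambda\frac{\I(f)}{8}\right\}.
\]
In particular, for every $c>0$ there is $c'=c'(c,p)>0$ such that this expectation is at least $c'n\log n$ whenever $\I(f)\ge cn$.
\end{restatable}

The last sentence is the main theorem of \cite{GLX25} (Theorem 1.1 there). The displayed bound also gives $\Omega(\I(f)\log\I(f))$ for every $f$. This was left open in \cite{GLX25} and was proved by the same authors in \cite{GLX26}. Our contribution is the proof.

Both earlier proofs use a three-phase method, which builds on a two-phase method of \cite{FRPU94}. The algorithm is simulated by non-adaptive noisy queries, followed by a disclosure of some bits, followed by adaptive exact queries. Binomial large deviation estimates and a tuned subsampling step bring the posterior distribution into a manageable form. After that, \cite{GLX25} tracks a biased influence under restrictions and shows that a function of large biased influence is far from constant. The proof in \cite{GLX26} keeps the first two phases, and treats the third using a weighted graph on the support of the posterior, a balance lemma and Chernoff bounds.

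Our proof works directly with the given algorithm. It needs no auxiliary problem, posterior distribution, concentration inequality or error amplification. It is contained in Sections~\ref{sec:prelim}, \ref{sec:lemma} and~\ref{sec:average}, and the rest of the paper consists of further consequences.

\subsection{Graph Connectivity}

Here the input is a graph on $n$ labeled vertices, with one bit for each pair of vertices.

\begin{restatable}[Graph Connectivity \cite{GLX25}]{theorem}{Connectivity}\label{thm:conn}
Deciding whether an $n$-vertex graph is connected, with error probability at most $1/3$, takes $\Omega(n^2\log n)$ noisy queries in expectation on some input. The same holds for deciding whether two given vertices are joined by a path.
\end{restatable}

The original proof relies on structural results about uniform spanning trees. In \cite{GLX26} these are avoided by using a general theorem, itself proved with the three-phase method. We deduce Theorem~\ref{thm:conn} from our lemma and the formulas of Cayley and Stirling.

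\subsection{Threshold and Counting}

Counting asks for the Hamming weight $|x|$, and $k$-Threshold asks whether $|x|\ge k$. When the error probability tends to zero, our lemma is accurate enough to give leading constants.

\begin{restatable}[Vanishing error]{theorem}{Sharp}\label{thm:sharp}
With error probability $\delta=o(1)$, the expected number of noisy queries is at least $(1-o(1))/D$ times
\begin{enumerate}
  \item[(i)] $\I(f)\log\frac{\I(f)}{\delta}$ for any $f$ with $\I(f)\ge1$, on a uniformly random input;
  \item[(ii)] $(n-k+1)\log\frac k\delta$ for $k$-Threshold with $1\le k\le n$, on a uniformly random input of weight $k-1$;
  \item[(iii)] $n\log\frac{\min\{k,n-k\}+1}{\delta}$ for Counting, on a uniformly random input of weight $k$.
\end{enumerate}
\end{restatable}

Part (i) is a form of the influence bound whose constant is attained by Parity. Part (ii) is due to Wang, Ghaddar, Zhu and Wang \cite{WGZW24}, and is tight for $k=o(n)$. Part (iii) is the lower bound in \cite[Theorem 1.4]{GLX25}.

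For all $k\le(n+1)/2$, \cite[Theorem 1.3]{GLX25} states (ii) with $n$ in place of $n-k+1$. We do not prove that statement for $k=\Theta(n)$. Remark~\ref{rem:majority} shows that, as a bound on the expected number of queries, it needs a restriction on $\delta$.

\section{Technical overview}

Fix an input $y$ with $s$ sensitive coordinates. The algorithm has to distinguish $y$ from each of the corresponding neighbors $y^i$. Let $L_i$ be the likelihood ratio of $y^i$ to $y$, evaluated on everything the algorithm has seen. On input $y$, the $L_i$ have mean $1$ and are pairwise uncorrelated. If they were all much smaller than $s$, their average would be close to $1$, and the algorithm could not distinguish $y$ from a random sensitive neighbor. So $L_i$ must often be of order $s$ on input $y^i$. Only queries to bit $i$ change $L_i$, each by a factor $\lambda^{\pm1}$, so this takes $\Omega(\log s)$ queries to bit $i$.

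These queries are made \emph{on input $y^i$}, and need not be made on input $y$. For $\mathrm{OR}$ at $y=0^n$, for example, the conclusion is only that a lone $1$ is typically read $\Omega(\log n)$ times. However, if $y$ is uniform then so is $y^i$. After averaging over $y$, the costs of all coordinates are therefore measured on the same input distribution, and they add up to $\Omega(\I(f)\log\I(f))$.

\paragraph{Relation to earlier techniques.}
Truncating a likelihood ratio and bounding its second moment is a standard method in detection theory \cite{IS03}; see \cite{CT17} for a use in adaptive sensing. Sensitive neighbors underlie the $\Omega(s\log s)$ bound of \cite{RS91} for non-adaptive algorithms. Counting the heavily queried coordinates goes back to \cite{FRPU94}, and Evans and Pippenger \cite{EP98} analyzed noisy decision trees on a uniformly random input. Section~\ref{sec:sharp} uses the classical relation between expected log-likelihood ratio and expected sample size \cite{Wald47}. In \cite[Appendix G]{MQ26}, that relation is applied to neighboring inputs to obtain a bound similar to Proposition~\ref{prop:sharp} for the harder task of identifying the whole input.

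\section{Preliminaries}\label{sec:prelim}

Logarithms without a subscript are natural. Algorithms may be adaptive and randomized, and they halt with probability $1$. An algorithm computes $f$ with error probability at most $\delta$ if, on every input $x$, it outputs $f(x)$ with probability at least $1-\delta$. We write $\bP_x$ and $\bE_x$ for probability and expectation on input $x$. Let $T_i$ be the number of queries to bit $i$, and let $T=\sum_iT_i$.

The \emph{transcript} $\tau$ of a run lists its queries, their answers and the output. Let $w(\tau)$ be the probability, over the algorithm's own coins, that it produces the queries and output in $\tau$ when it is fed the answers in $\tau$. This does not depend on the input, and we discard transcripts with $w(\tau)=0$. Then
\begin{equation}\label{eq:product}
  \bP_x(\tau)=w(\tau)\prod_{i=1}^n g_i(x_i,\tau),
\end{equation}
where $g_i(b,\tau)$ has one factor for each query to bit $i$ in $\tau$. The factor is $1-p$ if the answer is $b$, and $p$ otherwise.

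For a fixed input $y$, define the likelihood ratios
\[
  L_i(\tau)=\frac{\bP_{y^i}(\tau)}{\bP_y(\tau)}=\frac{g_i(1-y_i,\tau)}{g_i(y_i,\tau)} .
\]
By definition, $\bE_y[L_i\one_A]=\bP_{y^i}(A)$ for every set $A$ of transcripts, and in particular $\bE_y[L_i]=1$. Moreover,
\begin{equation}\label{eq:facts}
  L_i\le\lambda^{T_i}
  \qquad\text{and}\qquad
  \bE_y[L_iL_j]=1\quad\text{for } i\ne j .
\end{equation}
The first holds because $L_i$ is a product of $T_i$ factors $\lambda^{\pm1}$. For the second, let $z$ be $y$ with both bits $i$ and $j$ flipped. By \eqref{eq:product} we have $\bP_y(\tau)L_i(\tau)L_j(\tau)=\bP_z(\tau)$, and this sums to $1$ over $\tau$.

\section{High-influence functions}

This section proves the main theorem, repeated here for convenience.

\Influence*

\subsection{One input and its neighbors}\label{sec:lemma}

In the following lemma, $f$ may have any finite range.

\begin{lemma}\label{lem:main}
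Suppose an algorithm computes $f$ with error probability at most $\delta$. Let $S$ be a set of $s$ coordinates that are sensitive at $y$. Then for every $M>0$,
\[
  \sum_{i\in S}\bP_{y^i}(L_i>M)\ \ge\ (1-\delta)s-\sqrt{\delta(s^2+Ms)} .
\]
\end{lemma}

\begin{proof}
Let $Z=\sum_{i\in S}L_i\one_{\{L_i\le M\}}$. In the expansion of $\bE_y[Z^2]$, each off-diagonal term is at most $\bE_y[L_iL_j]=1$, and each diagonal term is at most $M\,\bE_y[L_i]=M$. Hence $\bE_y[Z^2]\le s^2+Ms$.

Let $W$ be the event that the output differs from $f(y)$. Then $\bP_y(W)\le\delta$, while $\bP_{y^i}(W)\ge1-\delta$ for $i\in S$. Using Cauchy--Schwarz in the last step,
\[
  \sum_{i\in S}\bigl(1-\delta-\bP_{y^i}(L_i>M)\bigr)
  \le\sum_{i\in S}\bP_{y^i}\bigl(W\cap\{L_i\le M\}\bigr)
  =\bE_y[Z\one_W]
  \le\sqrt{\delta(s^2+Ms)} . \qedhere
\]
\end{proof}

\subsection{Averaging over inputs}\label{sec:average}

\begin{proof}[Proof of Theorem~\ref{thm:influence}]
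Apply Lemma~\ref{lem:main} with $\delta=1/3$ and $M\ge1$. Since $\sqrt{s^2+Ms}\le s+M/2$, its right-hand side is at least
\[
  \Bigl(\frac23-\frac1{\sqrt3}\Bigr)s-\frac{M}{2\sqrt3}\ \ge\ \frac s{12}-\frac M3 .
\]
By \eqref{eq:facts}, $L_i>M$ implies $T_i>\log_\lambda M$. Therefore
\begin{equation}\label{eq:local}
  \sum_{i\in S}\bE_{y^i}[T_i]\ \ge\ \Bigl(\frac{|S|}{12}-\frac M3\Bigr)\log_\lambda M .
\end{equation}
Let $S$ consist of all sensitive coordinates at $y$, and average over $y$. For each $i$ the map $y\mapsto y^i$ is a bijection of $\{0,1\}^n$, so
\[
  2^{-n}\sum_x\bE_x[T]
  \ =\ 2^{-n}\sum_y\sum_{i=1}^n\bE_{y^i}[T_i]
  \ \ge\ \Bigl(\frac{\I(f)}{12}-\frac M3\Bigr)\log_\lambda M .
\]
If $\I(f)\ge8$, the choice $M=\I(f)/8$ gives the bound $\frac{\I(f)}{24}\log_\lambda\frac{\I(f)}8$. If $\I(f)<8$, that bound is negative and holds trivially.

Next, let $\pi$ be the probability that the algorithm makes no query. Such runs do not depend on the input and $f$ is non-constant, so the error is at least $\pi/2$ on some input. Thus $\pi\le2/3$, and $\bE_x[T]\ge1/3$ for all $x$.

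Finally, suppose $\I(f)\ge cn$. If $n\ge(8/c)^2$, then $\I(f)/8\ge\sqrt n$ and the bound is at least $\frac{c}{48\log\lambda}\,n\log n$. The bound $1/3$ covers the finitely many smaller $n$, once $c'$ is small enough.
\end{proof}

\begin{remark}[Average error]
The argument in \cite{GLX25} also applies when the error is a small constant on average over a uniform input, and so does ours. Let $\epsilon_x$ be the error probability on $x$, and let $\epsilon$ be its mean. With $M=n$, the proof of Lemma~\ref{lem:main} gives
\[
  \sum_{i\in S}\bP_{y^i}(L_i>n)\ \ge\ |S|-\sum_{i=1}^n\epsilon_{y^i}-n\sqrt{2\epsilon_y} .
\]
Averaging as above and using concavity of the square root, the expected number of queries is at least $\bigl(\I(f)-(\epsilon+\sqrt{2\epsilon})n\bigr)\log_\lambda n$.
\end{remark}

\section{Graph Connectivity}

\Connectivity*

For this theorem we sum \eqref{eq:local} over only part of the cube.

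\subsection{Averaging over a subset}\label{sec:subset}

Given $f$ and nonempty sets of inputs $X$ and $Y$, define
\[
  S(y)=\{i: y^i\in X,\ f(y^i)\ne f(y)\},\qquad
  K=\sum_{y\in Y}|S(y)|,\qquad
  d_X=\frac K{|X|},\qquad d_Y=\frac K{|Y|} .
\]
Thus $d_X$ and $d_Y$ are the average degrees on the two sides of the bipartite graph of sensitive pairs. The map $(y,i)\mapsto(y^i,i)$ is injective, so
\begin{equation}\label{eq:charge}
  \sum_{x\in X}\bE_x[T]\ \ge\ \sum_{y\in Y}\sum_{i\in S(y)}\bE_{y^i}[T_i] .
\end{equation}

\begin{proposition}\label{prop:subset}
If $d_Y\ge8$, then every algorithm computing $f$ with error probability at most $1/3$ satisfies
\[
  \frac1{|X|}\sum_{x\in X}\bE_x[T]\ \ge\ \frac{d_X}{24}\log_\lambda\frac{d_Y}8 .
\]
\end{proposition}

\begin{proof}
Insert \eqref{eq:local} with $M=d_Y/8$ into \eqref{eq:charge}, and note that $K/12-|Y|M/3=K/24$.
\end{proof}

\begin{remark}
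The general theorem of \cite{GLX26} (Theorem 2 there) concerns an induced subgraph of the graph of sensitive pairs. It has minimum degree $d_1$, and its vertices of degree at least $d_2$ carry at least a $\gamma$ fraction of the total degree. The conclusion is a lower bound of $\Omega_{p,\gamma}(d_2\log(1+d_1))$. Take $X$ to be these vertices and $Y$ to be all vertices of the subgraph. Then $d_X\ge d_2$ and $d_Y\ge\gamma d_1$, so Proposition~\ref{prop:subset} gives that conclusion for $d_1\ge(16/\gamma)^2$. For bounded $d_1$ it follows from the noiseless sensitivity bound, as noted in \cite{GLX26}.
\end{remark}

\subsection{Trees and forests}

As in \cite{GLX25}, the hard inputs are spanning trees and the forests obtained by cutting them into two large pieces. The count below is essentially the first moment computation for balanced edges in that paper.

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
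Let $Y$ be the set of trees on the $n$ vertices. Let $X$ be the set of spanning forests with exactly two components, each having at least $n/3$ vertices. A forest in $X$ with component sizes $k$ and $n-k$ can be completed to a tree in $k(n-k)$ ways. Hence $d_X\ge2n^2/9$.

By Cayley's formula there are $m^{m-2}$ trees on $m$ labeled vertices. So $|Y|=n^{n-2}$ and
\[
  K=\frac12\sum_{n/3\le k\le2n/3}\binom nk k^{k-1}(n-k)^{n-k-1} .
\]
Stirling's formula $m!=\Theta(\sqrt m\,(m/e)^m)$ shows that each summand is $\Theta(n^{n-5/2})$. Hence $d_Y=\Theta(\sqrt n)$, and Proposition~\ref{prop:subset} gives $\Omega(n^2\log n)$.

For two given vertices, keep in $X$ only the forests that separate them. By symmetry, this keeps a fraction $k(n-k)/\binom n2\ge4/9$ of the forests with component sizes $k$ and $n-k$. Both degree estimates therefore remain valid.
\end{proof}

\section{Threshold and Counting}\label{sec:sharp}

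\Sharp*

To obtain the constant $D$, we replace the bound $L_i\le\lambda^{T_i}$ by the expected growth rate of $\log L_i$. We keep the notation of Section~\ref{sec:subset}.

\begin{proposition}\label{prop:sharp}
If $d_Y\ge1$, then every algorithm computing $f$ with error probability at most $\delta$ satisfies
\[
  \frac1{|X|}\sum_{x\in X}\bE_x[T]\ \ge\ (1-o(1))\,\frac{d_X\log(d_Y/\delta)}{D},
\]
where the $o(1)$ term depends only on $\delta$ and tends to $0$ with it.
\end{proposition}

\begin{proof}
We may assume that $\bE_x[T]<\infty$ for all $x\in X$. Fix $y\in Y$ and $i\in S(y)$. On input $y^i$, each query to bit $i$ changes $\log L_i$ by $+\log\lambda$ with probability $1-p$ and by $-\log\lambda$ with probability $p$, independently of the past. These steps are bounded and have mean $D$, so Wald's identity gives $\bE_{y^i}[\log L_i]=D\,\bE_{y^i}[T_i]$. Also,
\[
  \bE_{y^i}\bigl[\one_{\{L_i<1\}}\log L_i\bigr]=\bE_y\bigl[\one_{\{L_i<1\}}L_i\log L_i\bigr]\ge-1 .
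\]
It follows that for every $M\ge1$,
\begin{equation}\label{eq:wald}
  D\,\bE_{y^i}[T_i]\ \ge\ \bP_{y^i}(L_i>M)\log M-1 .
\end{equation}

Put $\eta=1/\log(1/\delta)$ and $M=\eta^2d_Y/\delta$. Since $d_Y\ge1$, we have $\log M=(1-o(1))\log(d_Y/\delta)$, which tends to infinity. For every $s\ge0$,
\[
  \sqrt{\delta(s^2+Ms)}\ \le\ \sqrt\delta\,s+\eta\sqrt{d_Ys}\ \le\ \sqrt\delta\,s+\frac\eta2(s+d_Y) .
\]
Summing Lemma~\ref{lem:main} over $y\in Y$ with $S=S(y)$, the probabilities in \eqref{eq:wald} therefore add up to at least $(1-\delta-\sqrt\delta-\eta)K$. By \eqref{eq:charge} and \eqref{eq:wald},
\[
  D\sum_{x\in X}\bE_x[T]\ \ge\ K\bigl((1-\delta-\sqrt\delta-\eta)\log M-1\bigr)\ \ge\ (1-o(1))\,K\log\frac{d_Y}\delta . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Apply Proposition~\ref{prop:sharp} to the following sets.
\begin{enumerate}
  \item[(i)] Take $X=Y=\{0,1\}^n$. Then $d_X=d_Y=\I(f)$.
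  \item[(ii)] Take $X=\{x:|x|=k-1\}$ and $Y=\{y:|y|=k\}$. Then $d_X=n-k+1$ and $d_Y=k$.
  \item[(iii)] Take $X=\{x:|x|=k\}$ and $Y=\{y:|y|=k\pm1\}$. Then $d_X=n$. Each $y\in Y$ has $k+1$ or $n-k+1$ neighbors in $X$, so $d_Y\ge\min\{k,n-k\}+1$. \qedhere
\end{enumerate}
\end{proof}

\begin{remark}[Majority with very small error]\label{rem:majority}
The factor $n-k+1$ in (ii) cannot always be replaced by $n$. Let $n=2k-1$ and $\delta=2^{-n}$, and consider the following algorithm.
\begin{enumerate}
  \item With $O(n\log n)$ queries, form a guess that equals $x$ with probability at least $1-1/n$. Choose $k$ coordinates on which the guess takes its majority value $b$.
  \item Query each chosen coordinate afresh until the number of answers $b$ minus the number of answers $1-b$ reaches $A=\lceil\log_\lambda(2/\delta)\rceil$ (accept) or $-\lceil2\log_\lambda n\rceil$ (reject). If all are accepted, output $b$.
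  \item Otherwise, recover $x$ with error probability $\delta/2$ using $O(n\log(n/\delta))$ queries, and output its majority value.
\end{enumerate}
A $\pm1$ walk that steps forward with probability $1-p$ ever gets $a$ steps behind its start with probability $\lambda^{-a}$. It first gets $a$ steps ahead after $a/(1-2p)$ steps in expectation \cite[Chapter XIV]{Feller}.

If $b$ is not the majority value of $x$, then some chosen coordinate has value $1-b$, and it is accepted with probability at most $\delta/2$. So the total error is at most $\delta$. Step 3 is reached with probability at most $1/n+k/n^2\le2/n$. For large $n$, the expected number of queries on every input is thus at most
\[
  \frac{kA}{1-2p}+O(n\log n)=\Bigl(\frac12+o(1)\Bigr)\frac{n\log(k/\delta)}{D} .
\]
This matches (ii), and it is half the value stated in Theorem 1.3 of the arXiv version of \cite{GLX25}. The example concerns only the expected number of queries, and says nothing about algorithms with a fixed query budget.
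\end{remark}

\end{document}
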